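\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{method}{Method}
\newtheorem{example}{Example}

\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\KL}{KL}

\title{The Weighted Generalised Covariance Measure\\ Without Sample Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{weighted generalised covariance measure} (WGCM) tests conditional independence with a weighted sum of products of regression residuals. Its original guarantees require the weights to be learned on separate data, or to come from a list of $K$ functions with $\log K$ at most a small power of the sample size $n$. We give two variants that remove these restrictions. The regressions are arbitrary and may be fitted on the full sample. For bounded conditional variances, the product of their mean squared errors only needs to be $o(n^{-1})$, as for the unweighted test. In the first variant, any algorithm may learn the weights sequentially from the test sample, and sign weights give a standard normal limit. The second variant applies to symmetric or bounded errors. It optimises the weights on the full sample over a bounded class of any size, and its finite-sample level bound does not depend on the class. Both variants perturb the residuals at random, and counterexamples show that the perturbation cannot be omitted. For binary variables and uniformly accurate regressions, we show that every statistic of the perturbed residual products can be calibrated by coin tossing.
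\end{abstract}

\section{Introduction}
No test of $X\indep Y|Z$ has nontrivial power while holding its level over all continuous null distributions \citep{SP}. The generalised covariance measure (GCM) of \citet{SP} therefore restricts attention to distributions for which $X$ and $Y$ can be regressed on $Z$ accurately. If $A_f$ and $A_g$ are the two in-sample mean squared errors, the main requirement is
\begin{equation}\label{eq_product}
nA_fA_g\to0\quad\text{in probability.}
\end{equation}
The regression methods are otherwise arbitrary, and no data have to be set aside for them.

The GCM only detects a nonzero average of $h(Z)=\operatorname{Cov}(X,Y|Z)$. \citet{SHB} introduced weights in order to detect every $h\ne0$. Good weights depend on the unknown $h$. The existing ways of choosing them fall into three groups.
\begin{description}
\item[Sample splitting:] The test WGCM.est of \citet{SHB} estimates $\sign(h)$ on an independent data set. After their Theorem 1, the authors note that using the full sample for both estimation and testing would be desirable, but that the theorem is false for unrestricted data-dependent weights. The projected covariance measure of \citet{LKSS} also splits the sample.
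\item[Finite lists:] The test WGCM.fix of \citet[Section 2.3]{SHB} maximises over $K$ fixed weights and uses a Gaussian critical value. Its guarantee assumes $\log^7(Kn)=O(n^{1-c})$ for some $c>0$ and $nA_fA_g\log^2K\to0$, along with further conditions involving $K$. The underlying Gaussian approximation was improved by \citet{CCKK22}. For bounded summands with arbitrary covariance, \citet{CCKK26} obtained the optimal worst-case error, of order $(\log^3K/n)^{1/2}$. Gaussian approximation therefore does not extend in general beyond $\log K=o(n^{1/3})$.
\item[Kernels:] \citet{FR} maximise over the unit ball of a reproducing kernel Hilbert space. See \citet{BSD} for a further kernel version of the GCM.
\end{description}

\subsection{Our Contribution}
We show that the weights can be chosen on the test sample, with no bound on their complexity. The obstacle is that the regressions have seen the whole sample. Each residual can then carry information about all the other errors, and a flexible choice of weights can exploit it. We add a little noise to the residuals. The relative entropy between the perturbed residuals and the perturbed true errors is then of order $nA_f$ for $X$ and $nA_g$ for $Y$. These quantities are usually large. Under the null hypothesis, however, the bias depends only on their \emph{geometric mean}, which is $o(\sqrt n)$ by \eqref{eq_product}.

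Our results are the following.
\begin{itemize}
\item The weight of each observation may be learned by any algorithm from the preceding observations and their perturbed full-sample residuals (Theorem \ref{thm_seq}). This contains the uniform null theorem for WGCM.est.
\item One explicit learner is consistent against every $h\neq0$ (Theorem \ref{thm_cons}). In contrast to \citet[Section 2.2.2]{SHB}, we use no auxiliary data and do not assume that $\sign(h)$ is estimated consistently. Sequential weights can also match the local power of tests based on finitely many fixed weights (Theorem \ref{thm_local}).
\item For symmetric or bounded errors, the weights may be optimised on the full sample over any bounded class (Theorem \ref{thm_all}). None of the conditions involves $K$, and the class may be infinite.
\item For bounded errors and sup-norm regression rates, the perturbed products are close to fair coin tosses in total variation (Theorem \ref{thm_tv}). This covers every statistic.
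\end{itemize}
Section \ref{sec_counter} shows why the perturbation and the main side conditions are needed.

Several ingredients have a history. \citet{LvdL} obtain martingales by learning from preceding observations, \citet{CR} do so for kernel tests, and \citet{ShiShah} use predictable weights for time series. Sign flipping is used for score tests by \citet{HGF} and for high-dimensional symmetric data by \citet{CCKK22}. Limiting the effect of data reuse by noise or by information bounds comes from adaptive data analysis \citep{Dwork,RZ}. Our coordinatewise coupling follows \citet{Marton}. What we believe to be new are the product bounds for arbitrary in-sample regressions, and the tests they justify.

\subsubsection{A Concrete Example}
Partition the range of $Z$ into cells $I_1,\ldots,I_m$ and let $R_i$ be the residual products. Estimate $h$ by cell averages, take the sign as the weight, and evaluate it on the same data. The resulting statistic is
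\[
\frac1{\sqrt n}\sum_{l=1}^m\Big|\sum_{i:z_i\in I_l}R_i\Big| .
\]
The theory of WGCM.est does not apply to it. It is a maximum over $K=2^m$ weights, so the theory of WGCM.fix needs $m$ below $n^{1/7}$, and the optimal general Gaussian approximation needs $m=o(n^{1/3})$. For symmetric or bounded errors, Theorem \ref{thm_all} calibrates its perturbed version for every $m$ and every partition.

\subsection{Conventions and Notation}
We observe i.i.d.\ copies $(x_i,y_i,z_i)$, $i=1,\ldots,n$, of $(X,Y,Z)\in\R\times\R\times\R^{d_Z}$, collected in $\mathbf X,\mathbf Y,\mathbf Z$. Densities need not exist. We write $\cP_0$ for the set of distributions with $X\indep Y|Z$ and finite conditional variances. The notation $o_\cP(\cdot)$ refers to convergence in probability, uniformly over $P\in\cP$. The standard normal distribution function is $\Phi$. A \emph{fair sign} is uniform on $\{-1,1\}$. All maps are assumed to be measurable.

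The symbol $\mathbf A$ stands for anything independent of the sample, such as random seeds or auxiliary data, and it may be empty. We put $\cF_0=\sigma(\mathbf Z,\mathbf A)$ and $\Ex_0=\Ex[\,\cdot\,|\cF_0]$.

\subsection{Outline}
Section \ref{sec_main} presents the two tests and their guarantees. Section \ref{sec_counter} contains counterexamples, and Section \ref{sec_concl} discusses limitations. The proofs are in the appendix.

\section{The WGCM on a Single Sample}\label{sec_main}

\subsection{Prerequisites}
Let $f(z)=\Ex[X|Z=z]$ and $g(z)=\Ex[Y|Z=z]$. Put $\epsilon=X-f(Z)$, $\xi=Y-g(Z)$ and $\zeta=\epsilon\xi$, with sample versions $\epsilon_i,\xi_i,\zeta_i$. Let $u(z)$ and $v(z)$ be the conditional variances of $\epsilon$ and $\xi$, and set
\[
\bar u=1\vee\max_i u(z_i),\qquad \bar v=1\vee\max_i v(z_i).
\]
The estimate $\hat f$ is any function of $(\mathbf X,\mathbf Z,\mathbf A)$, and $\hat g$ is any function of $(\mathbf Y,\mathbf Z,\mathbf A)$. With $\Delta f_i=f(z_i)-\hat f(z_i)$ and $\Delta g_i=g(z_i)-\hat g(z_i)$, define
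\begin{align*}
A_f&=\frac1n\sum_i\Delta f_i^2,& B_f&=\frac1n\sum_i\Delta f_i^2\,v(z_i),\\
A_g&=\frac1n\sum_i\Delta g_i^2,& B_g&=\frac1n\sum_i\Delta g_i^2\,u(z_i).
\end{align*}
The residuals are $\hat\epsilon_i=\epsilon_i+\Delta f_i$ and $\hat\xi_i=\xi_i+\Delta g_i$, and $R_i=\hat\epsilon_i\hat\xi_i$.

We consider two perturbations. Both use fresh randomness, independent of the sample and of $\mathbf A$.
\begin{description}
\item[Gaussian noise:] For $s=s_n\in(0,1]$ and independent standard normal $U_i,U_i'$, let $\tilde\epsilon_i=\hat\epsilon_i+sU_i$ and $\tilde\xi_i=\hat\xi_i+sU_i'$.
\item[Rounding:] Suppose $|\hat\epsilon_i|,|\hat\xi_i|\le1$ and fix $\rho\in(0,1)$. Given the residuals, draw all $\tilde\epsilon_i,\tilde\xi_i\in\{-1,1\}$ independently, with means $\sqrt\rho\,\hat\epsilon_i$ and $\sqrt\rho\,\hat\xi_i$.
\end{description}
In both cases $\tilde R_i=\tilde\epsilon_i\tilde\xi_i$. Rounding is a classical device for reducing a test about a bounded mean to a binomial test.

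\subsection{WGCM With Sequentially Estimated Weights (WGCM.seq)}\label{sec_seq}
\begin{method}[WGCM.seq]
Fit $\hat f$ and $\hat g$ on the full sample. For $i=1,\ldots,n$, compute a weight $w_i\in[-C,C]$ from
\begin{enumerate}
\item[(a)] $\mathbf Z$, $\mathbf A$ and $(x_j,y_j)_{j<i}$, or from
\item[(b)] these quantities together with $(\tilde\epsilon_j,\tilde\xi_j)_{j<i}$, obtained with Gaussian noise.
\end{enumerate}
Here $C$ is a fixed constant. Define
\[
S_k=\frac1{\sqrt n}\sum_{i\le k}w_iR_i,\qquad V_n=\frac1n\sum_{i\le n}w_i^2R_i^2,\qquad
T^{(n)}=\frac{S_n}{(V_n-S_n^2/n)^{1/2}} .
\]
At level $\alpha$, the \emph{normal test} rejects if $T^{(n)}>\Phi^{-1}(1-\alpha)$. The \emph{exit test} rejects if the sequence $\alpha+S_k$ enters $[1,\infty)$ before it enters $(-\infty,0]$.
\end{method}
The statistic $T^{(n)}$ is the usual WGCM statistic on all $n$ observations. The noise affects it only through the weights.

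\subsubsection{Distribution Under the Null Hypothesis}
\begin{theorem}[WGCM.seq]\label{thm_seq}
Let $\cP\subset\cP_0$ satisfy $\sup_{P\in\cP}\Ex_P|\epsilon\xi|^{2+\eta}<\infty$ for some $\eta>0$. Suppose that $A_fA_g=o_\cP(n^{-1})$ and $B_f+B_g=o_\cP(1)$. In case (b), suppose also that $\sup_{P\in\cP}\Ex_P[\epsilon^2+\xi^2]<\infty$, that $A_f+A_g=o_\cP(1)$, and that
\begin{equation}\label{eq_rate}
\bar u\,\bar v\,A_fA_g=o_\cP(s^4n^{-1}).
\end{equation}
Then the following holds for every rule of computing the weights.
\begin{enumerate}
\item If $V_n-\bar\sigma_n^2=o_\cP(1)$ for some $\cF_0$-measurable $\bar\sigma_n^2\ge c$, where $c>0$ is a constant, then
\[
\sup_{P\in\cP}\sup_{t\in\R}|\Prob_P(T^{(n)}\le t)-\Phi(t)|\to0 .
\]
The condition on $V_n$ holds whenever $w_i\in\{-1,1\}$ and $\inf_{P\in\cP}\Ex_P[\zeta^2]>0$.
\item With no condition on $V_n$,
\[
\limsup_{n\to\infty}\sup_{P\in\cP}\Prob_P(\text{the exit test rejects})\le\alpha .
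\]
\end{enumerate}
\end{theorem}
The proofs for this section are in Appendix \ref{app_seq}.

\begin{remark}
\begin{enumerate}
\item Take $w_i=\hat w(z_i)$ with $\hat w$ computed from $\mathbf A$, and $\bar\sigma_n^2=\Ex[\hat w(Z)^2\zeta^2|\mathbf A]$. Case (a) and the uniform law of large numbers then give the uniform statement of Theorem 1 in \citet{SHB}, under the same hypotheses.
\item Case (a) needs only a small change to their proof. Its drawback is that the learner has to produce its own residuals from partial samples, about which the hypotheses say nothing. Case (b) reuses the two full-sample regressions and needs a different argument.
\item If $u$ and $v$ are uniformly bounded and $s$ is fixed, however small, then \eqref{eq_rate} is the product rate \eqref{eq_product}.
\end{enumerate}
\end{remark}

\subsubsection{Power}
Let $b_1,b_2,\ldots$ enumerate the functions $\R^{d_Z}\to\{-1,1\}$ that equal $1$ exactly on a finite union of half-open rectangles with rational corners. Choose $K\to\infty$ with $\log K=o(n)$, and put $\lambda=(\log K/n)^{1/2}$. We use exponential weighting \citep{CBL}. With seeds not used by the regressions, draw $k_i\in\{1,\ldots,K\}$ with probabilities proportional to
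\[
\exp\Big(\lambda\sum_{j<i}b_k(z_j)\tilde R_j\Big),\qquad k=1,\ldots,K,
\]
and set $w_i=b_{k_i}(z_i)$. These are sign weights of type (b).

\begin{theorem}[Consistency]\label{thm_cons}
Let $P$ be any distribution with $\Ex_P[\epsilon^2+\xi^2]<\infty$ and $A_f+A_g=o_P(1)$. The weights above satisfy
\[
\frac1n\sum_iw_iR_i\ge\Ex_P|h(Z)|-o_P(1).
\]
If $h(Z)$ is not almost surely zero, then $T^{(n)}\to\infty$ in probability.
\end{theorem}
The value $\Ex_P|h(Z)|$ is the one attained by the unknown weight $\sign(h)$. For binary $X$ and $Y$, every alternative has $h\neq0$.

The next result shows that processing the observations in order need not cost local power.

\begin{theorem}[Local power]\label{thm_local}
Let $\cP=\{P\}$ satisfy the hypotheses of Theorem \ref{thm_seq}, case (b), with $s_n\to0$. Fix $K$ and a bounded $\mathbf b:\R^{d_Z}\to\R^K$. Let $W_n=n^{-1/2}\sum_i\mathbf b(z_i)R_i$ and $N\sim\mathcal N(0,\Sigma)$, where $\Sigma=\Ex_P[\zeta^2\mathbf b(Z)\mathbf b(Z)^T]$. For every closed $\mathcal C\subset\R^K$ with $\Prob(N\in\mathcal C)<\alpha$, there are weights of type (b) such that
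\[
\Prob(W_n\in\mathcal C\text{ and the exit test does not reject})\to0
\]
under $P$, and under every sequence of alternatives contiguous to $P^n$.
\end{theorem}
These weights are tuned to $\Sigma$. By Theorem \ref{thm_seq}, a wrong value of $\Sigma$ does not affect the level guarantee.

\subsection{WGCM With Arbitrarily Many Weight Functions (WGCM.all)}\label{sec_all}
We now let every weight depend on the whole sample. We work in one of two settings, each with its own factor $\kappa$.
\begin{itemize}
\item[(S)] Given $Z$, the errors $\epsilon$ and $\xi$ are each symmetric about zero. We use Gaussian noise and put $\kappa=5\sqrt{\bar u\bar v}/s^2$.
\item[(B)] The errors and the residuals are bounded by $1$ in absolute value. We use rounding and put $\kappa=2\rho/(1-\rho)$.
\end{itemize}
In (S), the error distributions are unknown and may vary with $Z$. Setting (B) needs no symmetry. It holds if $X,Y,\hat f,\hat g$ take values in $[0,1]$, so it covers binary variables.

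\begin{method}[WGCM.all]
Choose a nonempty set $\mathcal W\subset[-C,C]^n$ and a penalty $J:\mathcal W\to\R$ that is bounded below. Both may depend on $\mathbf Z$, $\mathbf A$ and $|\tilde R_1|,\ldots,|\tilde R_n|$. For $r\in\R^n$, put
\[
F(r)=\sup_{w\in\mathcal W}\Big\{\frac1{\sqrt n}\sum_iw_ir_i-J(w)\Big\}.
\]
Let $\hat q$ be the $(1-\alpha)$-quantile of $F(\gamma_1|\tilde R_1|,\ldots,\gamma_n|\tilde R_n|)$ over independent fair signs $\gamma_i$. For a margin $\delta>0$, reject if $F(\tilde R)>\hat q+\delta$.
\end{method}
For example, $\mathcal W$ may consist of the vectors $(w(z_i))_{i\le n}$, where $w$ runs through all bounded trees or neural networks of a given size. Since $\mathcal W$ may depend on the $|\tilde R_i|$, each weight can also be studentised, as long as it stays bounded by $C$.

\subsubsection{Distribution Under the Null Hypothesis}
\begin{theorem}[WGCM.all]\label{thm_all}
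Assume $X\indep Y|Z$ and either (S) or (B).
\begin{enumerate}
\item Suppose that $\Ex_0A_f$ and $\Ex_0A_g$ are finite. On an extension of the probability space there are independent fair signs $\gamma_i$, jointly independent of $(\mathbf Z,\mathbf A,|\tilde R_1|,\ldots,|\tilde R_n|)$, such that
\begin{equation}\label{eq_couple}
\Ex_0\sum_{i=1}^n\Big|\tilde R_i-\gamma_i|\tilde R_i|\Big|\le\kappa\, n\sqrt{\Ex_0A_f\;\Ex_0A_g}.
\end{equation}
Consequently, for every $n$, $\mathcal W$ and $J$,
\begin{equation}\label{eq_level}
\Prob(F(\tilde R)>\hat q+\delta\,|\,\cF_0)\le\alpha+\frac{C\kappa}{\delta}\sqrt{n\,\Ex_0A_f\;\Ex_0A_g}.
\end{equation}
\item Suppose instead that $\kappa^2A_fA_g=o_\cP(n^{-1})$. Then for every $\delta>0$ and every sequence of classes and penalties,
\begin{align*}
\limsup_{n\to\infty}\sup_{P\in\cP}\Prob_P(F(\tilde R)>\hat q+\delta)&\le\alpha,\\
\liminf_{n\to\infty}\inf_{P\in\cP}\Prob_P(F(\tilde R)\ge\hat q-\delta)&\ge\alpha .
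\end{align*}
\end{enumerate}
\end{theorem}
The proofs for this section are in Appendix \ref{app_all}.

\begin{remark}
\begin{enumerate}
\item For large classes, $\hat q$ can be of order $\sqrt n$. It is nevertheless the correct critical value up to an arbitrarily small additive constant.
\item For fixed $\rho$, or for fixed $s$ and bounded $u,v$, the only condition on the accuracy of the regressions is \eqref{eq_product}. One of them may be inconsistent. No lower bound on any variance is needed.
\item With exact regressions, Gaussian noise preserves the conditional mean of each product. Under the null hypothesis it raises the conditional variance from $uv$ to $(u+s^2)(v+s^2)$, which is a small change for small $s$. Rounding costs more: it gives signs with conditional mean $\rho h(z_i)$.
\end{enumerate}
\end{remark}

\subsubsection{Binary Variables and Arbitrary Statistics}
Some learners do not solve a penalised optimisation problem. In setting (B), they are all covered if the product rate holds in the sup-norm. Put $D_f=\max_i|\Delta f_i|$ and $D_g=\max_i|\Delta g_i|$.

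\begin{theorem}[Arbitrary statistics]\label{thm_tv}
Let $\cP\subset\cP_0$ and assume (B). Suppose that $D_f+D_g=o_\cP(1)$ and $D_fD_g=o_\cP(n^{-1/2})$. Let $\gamma$ be a vector of $n$ independent fair signs, independent of $(\mathbf Z,\mathbf A)$. Then the total variation distance between the laws of $(\mathbf Z,\mathbf A,\tilde R)$ and $(\mathbf Z,\mathbf A,\gamma)$ tends to zero, uniformly over $\cP$.
\end{theorem}
One may therefore run any algorithm on $(z_i,\tilde R_i)_{i\le n}$, including tuning and model selection, and compare its output with reruns on coin tosses. The resulting $p$-value is asymptotically valid without a margin. The regressions $\hat f$ and $\hat g$ are not refitted.

\section{Counterexamples}\label{sec_counter}
All distributions in this section satisfy $X\indep Y|Z$, with $Z$ uniform on $[0,1]$ and $f=g=0$.

\begin{example}[Condition \eqref{eq_rate} is sharp]\label{ex_rate}
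Take any $s=s_n\in(0,1]$ and $M=M_n\in[1,n^{1/4}]$. Let $u=v$ equal $M$ on a set $E_1$ of measure $2/(M\sqrt n)$, equal $0$ on a disjoint set $E_0$ of twice that measure, and equal $1$ elsewhere. Let $X$ and $Y$ be independent fair signs multiplied by $\sqrt{u(Z)}$. Then $\Ex|\zeta|^3\le3$.

There are $k=(1+o_P(1))\sqrt n/M$ indices $i>n/2$ with $z_i\in E_1$. With probability tending to one, we can use $\mathbf Z$ to assign to them distinct partners $j\le n/2$ with $z_j\in E_0$. For each pair put
\[
\hat f(z_j)=-s\sign(x_i),\qquad \hat g(z_j)=-s\sign(y_i),\qquad w_i=\sign(\tilde R_j).
\]
All other fitted values are $0$ and all other weights are $1$. Then $B_f=B_g=0$ and $A_f=A_g=ks^2/n$, so $n\bar u\bar vA_fA_g/s^4\to1$.

Given $\mathbf Z$, the $k$ terms $w_iR_i$ are independent, have modulus $M$ and have mean $M\mu$, where $\mu=(2\Phi(1)-1)^2$. They contribute $\mu+o_P(1)$ to $S_n$. The other points of $E_0\cup E_1$ contribute $o_P(1)$, and $V_n\to1$. Hence $T^{(n)}$ converges to $\mathcal N(\mu,1)$, and $o_\cP$ cannot be replaced by $O_\cP$ in \eqref{eq_rate}.

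If the learner sees unperturbed residuals, the same construction gives the limit $\mathcal N(1,1)$, however small the nonzero fitted values are. No regression rate can then replace the noise.
\end{example}

\begin{example}[WGCM.all needs the perturbation]
Let $X,Y$ be independent fair signs and $\hat f=\hat g=-a$ with $a=n^{-1/3}$, so that \eqref{eq_product} holds. The class $[0,1]^n$ with $J(w)=n^{-1/2}\sum_iw_i$ gives $F(r)=n^{-1/2}\sum_i(r_i-1)_+$. About $n/4$ of the $R_i$ equal $(1+a)^2$, and the others have modulus below $1$. Thus $F(R)\sim a\sqrt n/2$, while the sign-flipping quantile is asymptotic to $a\sqrt n/4$. Without perturbation, the rejection probability tends to one.
\end{example}

\begin{example}[Symmetry or boundedness]\label{ex_sym}
Let the regressions be exact, and let the errors be independent of $Z$ with finite nonzero third moments. With Gaussian noise of fixed size, $\Ex\tilde R_i^3=\Ex\epsilon^3\,\Ex\xi^3\neq0$. Since the function $t\mapsto\Ex(\tilde R_i-t)_+$ determines the law of $\tilde R_i$, there are $t$ and a sign $\varsigma$ with $\Ex(\varsigma\tilde R_i-t)_+>\Ex(-\varsigma\tilde R_i-t)_+$. For $F(r)=n^{-1/2}\sum_i(\varsigma r_i-t)_+$, the difference $F(\tilde R)-\hat q$ is then positive and of order $\sqrt n$.

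No informative perturbation of a single residual can symmetrise all unbounded errors. Indeed, suppose a Markov kernel $\mathsf K$ turns every centred law of variance at most one into a symmetric law. For a Borel set $E$, the function $x\mapsto\mathsf K(x,E)-\mathsf K(x,-E)$ integrates to zero under each such law. Laws supported on $\{-y,0,x\}$ force it to be linear. It is bounded, so it vanishes, and the output is symmetric for every input. This is in the spirit of \citet{BS}.
\end{example}

\begin{example}[The margin and the sup-norm]
Let $X,Y$ be independent fair signs. Choose fits with $\hat\epsilon_i=\hat\xi_i=1$ for $i\le n^{1/4}$, and exact fits elsewhere. Then (B) and \eqref{eq_product} hold. The first $\lfloor n^{1/4}\rfloor$ rounded products are independent with mean $\rho$. With the indicator of these indices as the only weight and $\delta=0$, the rejection probability tends to one. So the margin in Theorem \ref{thm_all} is needed, and Theorem \ref{thm_tv} fails under \eqref{eq_product} alone.
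\end{example}

\section{Conclusion}\label{sec_concl}
For bounded conditional variances, the product rate of the unweighted GCM also supports weights chosen on the test sample. Sequential choices need no assumption on the shape of the errors. For symmetric or bounded errors, the choice may use the full sample and a class of any size.

\subsection{Practical Issues}
Apart from case (a) of WGCM.seq, the procedures use external randomisation, and WGCM.seq depends on the order of the observations. Smaller values of $s$, $1-\rho$ and $\delta$ lose less signal but demand better regressions, as \eqref{eq_level} quantifies. We have not studied these choices numerically.

\subsection{Outlook}
We have not obtained a calibration of the full-sample supremum for errors that are both skewed and unbounded. Example \ref{ex_sym} shows that exact symmetrisation of single residuals cannot provide one. We also leave open whether the sup-norms in Theorem \ref{thm_tv} can be replaced by empirical $L^4$ norms, and we have not treated multivariate $X$ and $Y$.

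\appendix
\section{Two Lemmas}\label{app_lemmas}
To prove a statement uniformly over $\cP$, it suffices to prove it along an arbitrary sequence $P_n\in\cP$. We do so and drop $P_n$ from the notation. Under the null hypothesis and given $\cF_0$, the $2n$ variables $\epsilon_i,\xi_i$ are independent and centred. Moreover, $\Delta f$ is then a function of $(\epsilon_i)_i$, and $\Delta g$ is a function of $(\xi_i)_i$.

For the relative entropy $\KL$ we use the chain rule, the data processing inequality, and the standard bounds
\[
\int(\sqrt q-\sqrt{q^0})^2\le\KL(q\|q^0)\le\int\frac{(q-q^0)^2}{q^0}.
\]
By Pinsker's inequality, a sign with mean $m$ has relative entropy at least $m^2/2$ with respect to a fair sign.

\subsection{Reduction to Bounded Regression Errors}
\begin{lemma}\label{lem_reduce}
For each $n$, let $A,A'\ge0$ be independent given $\cF_0$, and let $\Lambda>0$ be $\cF_0$-measurable. Suppose $\Lambda AA'\to0$ in probability. Then there are $\cF_0$-measurable $a,a'\ge0$ and positive numbers $r_n\to0$ such that $\Lambda aa'\le r_n$ and $\Prob(A>a)+\Prob(A'>a')\to0$.
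\end{lemma}
\begin{proof}
Choose $r_n\to0$ with $\Prob(\Lambda AA'>r_n)\le r_n^3$. Let $a,a'$ be the $(1-r_n)$-quantiles of $A,A'$ given $\cF_0$. Then $\Prob(A>a)$ and $\Prob(A'>a')$ are at most $r_n$, while $\Prob(A\ge a,A'\ge a'|\cF_0)\ge r_n^2$. It follows that $\Prob(\Lambda aa'>r_n)\le r_n$. On this last event, redefine $a=a'=0$.
\end{proof}

We use the lemma to \emph{modify the fits}. On an event determined by $(\mathbf X,\mathbf Z,\mathbf A)$, such as $\{A_f>a\}$, we replace $\hat f$ by $f$. We treat $\hat g$ in the same way. The modified fits have the same conditional independence structure, and they preserve (B). If the exceptional events have vanishing probability, then all residuals, weights and tests are unchanged with probability tending to one.

\subsection{Predicting a Residual From Its Predecessors}
\begin{lemma}\label{lem_leak}
Let $\epsilon_1,\ldots,\epsilon_n$ be independent and centred, with variances at most $\bar u$, where $\bar u\ge1$. Let each $\Delta_i$ be a square-integrable function of $(\epsilon_1,\ldots,\epsilon_n)$. For $\tau\in(0,1]$ and independent standard normal noise $G_i$, put
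\[
e_i=\epsilon_i+\Delta_i+\tau G_i,\qquad m_i=\Ex[e_i\,|\,(\epsilon_j,e_j)_{j<i}].
\]
Then
\[
\sum_i(\Ex|m_i|)^2\le\frac{13\,\bar u}{\tau^2}\sum_i\Ex\Delta_i^2 .
\]
\end{lemma}
\begin{proof}
Let $Q$ be the law of $(\epsilon_i,e_i)_{i\le n}$, and let $Q^0=\bigotimes_iQ_i^0$ be this law when all $\Delta_i$ vanish. Conditioning on $(\epsilon_i)_i$ gives $\KL(Q\|Q^0)=\sum_i\Ex\Delta_i^2/(2\tau^2)$.

Let $Q_i$ be the conditional law of $(\epsilon_i,e_i)$ given the preceding pairs. Write $q_i,q_i^0$ for densities of $Q_i,Q_i^0$ with respect to a common measure, and set $H_i^2=\int(\sqrt{q_i}-\sqrt{q_i^0})^2\le2$. By the chain rule,
\begin{equation}\label{eq_hell}
\sum_i\Ex H_i^2\le\sum_i\Ex\KL(Q_i\|Q_i^0)=\frac1{2\tau^2}\sum_i\Ex\Delta_i^2 .
\end{equation}
The second coordinate $e$ has mean zero under $Q_i^0$. The Cauchy--Schwarz inequality therefore gives
\[
|m_i|=\Big|\int e\,(q_i-q_i^0)\Big|\le H_i\Big(2\int e^2(q_i+q_i^0)\Big)^{1/2}.
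\]
We have $\int e^2q_i^0\le\bar u+\tau^2$ and $\Ex\int e^2q_i=\Ex e_i^2\le2\bar u+2\Ex\Delta_i^2+\tau^2$. A second application of Cauchy--Schwarz yields
\[
(\Ex|m_i|)^2\le\Ex H_i^2\,(10\bar u+4\Ex\Delta_i^2)\le10\bar u\,\Ex H_i^2+8\,\Ex\Delta_i^2 .
\]
Sum over $i$ and use \eqref{eq_hell} and $\bar u/\tau^2\ge1$.
\end{proof}

\section{Proofs of Section \ref{sec_seq}}\label{app_seq}

\subsection{A More General Result}
\begin{proposition}\label{prop_mart}
Under the hypotheses of Theorem \ref{thm_seq}, we have $n^{-1}\sum_i(R_i-\zeta_i)^2=o_P(1)$. On an extension of the probability space there are martingale differences $d_i$, for a filtration with $\cG_0\supset\cF_0$, such that
\begin{equation}\label{eq_mart}
\max_k\Big|S_k-\sum_{i\le k}d_i\Big|=o_P(1),\quad
\sum_i\Big(d_i-\frac{w_i\zeta_i}{\sqrt n}\Big)^2=o_P(1),\quad
\sum_i\Ex d_i^2=O(1).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem_reduce} to $A_f,A_g$, with $\Lambda=n$ in case (a) and $\Lambda=n\bar u\bar v/s^4\ge n$ in case (b). After enlarging $r_n\to0$ and modifying the fits, we may assume that surely
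\[
A_f\le a,\qquad A_g\le a',\qquad \Lambda aa'\le r_n<1,\qquad B_f,B_g\le r_n,
\]
and in case (b) also $A_f,A_g\le r_n$. We have
\begin{equation}\label{eq_decomp}
R_i-\zeta_i=\epsilon_i\Delta g_i+\xi_i\Delta f_i+\Delta f_i\Delta g_i .
\end{equation}
Conditional independence and $\sum_i\Delta f_i^2\Delta g_i^2\le n^2A_fA_g$ give
\begin{equation}\label{eq_l2}
\frac1n\sum_i\Ex(R_i-\zeta_i)^2\le3\,\Ex[B_g+B_f+nA_fA_g]\le9r_n .
\end{equation}

\emph{Case (a).} Take $d_i=w_i\zeta_i/\sqrt n$, and let $\cG_i$ be generated by $\cF_0$ and the first $i$ observations. Given $\cF_0$ and $\mathbf Y$, the variables $w_i\epsilon_i\Delta g_i$ are martingale differences. Doob's inequality gives
\[
\Ex\max_k\Big(\frac1{\sqrt n}\sum_{i\le k}w_i\epsilon_i\Delta g_i\Big)^2\le4C^2r_n .
\]
The second term of \eqref{eq_decomp} is handled in the same way. The third contributes at most $C\sqrt{nA_fA_g}\le C\sqrt{r_n}$ to any $S_k$. This proves \eqref{eq_mart}.

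\emph{Case (b).} Put $\tau=s\,r_n^{1/8}$ and write
\[
sU_i=\tau G_i+\sqrt{s^2-\tau^2}\,O_i,\qquad sU_i'=\tau G_i'+\sqrt{s^2-\tau^2}\,O_i',
\]
with independent standard normal $G_i,G_i',O_i,O_i'$. Let $e_i=\hat\epsilon_i+\tau G_i$ and $e_i'=\hat\xi_i+\tau G_i'$. The weights are predictable for two different filtrations, and we use both.

First, reveal the whole sample, $\mathbf A$ and all $O_i,O_i'$ at time zero, and reveal $G_i,G_i'$ at time $i$. Then
\[
e_ie_i'-R_i=\tau G_i\hat\xi_i+\tau G_i'\hat\epsilon_i+\tau^2G_iG_i'
\]
are martingale differences. Since $n^{-1}\sum_i\Ex[\hat\epsilon_i^2+\hat\xi_i^2]=O(1)$, we obtain
\begin{equation}\label{eq_noise}
\frac1n\sum_i\Ex(e_ie_i'-R_i)^2=O(\tau^2),\qquad
\Ex\max_k\Big(\frac1{\sqrt n}\sum_{i\le k}w_i(e_ie_i'-R_i)\Big)^2=O(\tau^2).
\end{equation}

Second, let $\cG_i$ be generated by $\cF_0$, all $O_j,O_j'$, and $(\epsilon_j,e_j,\xi_j,e_j')_{j\le i}$. Again $w_i$ is $\cG_{i-1}$-measurable. Given $\cF_0$, the families $(\epsilon_j,e_j)_j$, $(\xi_j,e_j')_j$ and $(O_j,O_j')_j$ are independent. Hence $\Ex[e_ie_i'|\cG_{i-1}]=m_im_i'$, where
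\[
m_i=\Ex[e_i\,|\,\cF_0,(\epsilon_j,e_j)_{j<i}],\qquad m_i'=\Ex[e_i'\,|\,\cF_0,(\xi_j,e_j')_{j<i}].
\]
The two factors are independent given $\cF_0$. By Cauchy--Schwarz and Lemma \ref{lem_leak}, applied given $\cF_0$,
\begin{equation}\label{eq_bias}
\Ex_0\sum_i\frac{|m_im_i'|}{\sqrt n}=\sum_i\frac{\Ex_0|m_i|\,\Ex_0|m_i'|}{\sqrt n}
\le\frac{13\sqrt{n\bar u\bar v\,aa'}}{\tau^2}\le13\,r_n^{1/4}.
\end{equation}
Define $d_i=w_i(e_ie_i'-m_im_i')/\sqrt n$. The first claim of \eqref{eq_mart} follows from \eqref{eq_noise} and \eqref{eq_bias}. The second follows from \eqref{eq_l2}, \eqref{eq_noise} and \eqref{eq_bias}, because $\sum_i(m_im_i')^2\le(\sum_i|m_im_i'|)^2$. For the third, use $\Ex d_i^2\le C^2\Ex(e_ie_i')^2/n$ together with \eqref{eq_l2} and \eqref{eq_noise}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_seq}}
The moment condition gives $\max_i|\zeta_i|=o_P(\sqrt n)$ and $n^{-1}\sum_i\zeta_i^2=\Ex\zeta^2+o_P(1)$. By Proposition \ref{prop_mart}, $\max_i|d_i|$ tends to zero in probability and is bounded in $L^2$. Also, $\sum_id_i^2$ and $V_n$ both differ from $n^{-1}\sum_iw_i^2\zeta_i^2$ by $o_P(1)$. For sign weights we can therefore take $\bar\sigma_n^2=\Ex\zeta^2$.

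Theorem 2.3 of \citet{McLeish} states that the row sums of a martingale difference array converge to $\mathcal N(0,1)$ under the following conditions: the largest absolute difference is bounded in $L^2$ and tends to zero in probability, and the sum of squares tends to one in probability. It applies to $d_i/\bar\sigma_n$, so $S_n/\bar\sigma_n$ is asymptotically standard normal. As $S_n^2/n=o_P(1)$, assertion 1 follows from Slutsky's lemma and the continuity of $\Phi$.

For assertion 2, fix $\beta\in(0,1-\alpha)$. Let $M_k=\alpha+\beta+\sum_{i\le k}d_i$, and let $\sigma$ be its first exit time from $(0,1)$, capped at $n$. If the exit test rejects and the maximum in \eqref{eq_mart} is at most $\beta$, then $M_\sigma\ge1$. In all cases $M_\sigma\ge-\max_i|d_i|$. Optional stopping gives
\[
\Prob(M_\sigma\ge1)\le\alpha+\beta+\Ex\max_i|d_i|=\alpha+\beta+o(1).
\]
Let $\beta\downarrow0$. \qed

\subsection{Proof of Theorem \ref{thm_cons}}
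By \eqref{eq_decomp} and Cauchy--Schwarz, $\sum_i|R_i-\zeta_i|=o_P(n)$. This step does not use the null hypothesis. Since $\zeta$ is integrable, $\sum_i\zeta_i^2\le\max_i|\zeta_i|\sum_i|\zeta_i|=o_P(n^2)$. Hence $\sum_iR_i^2=o_P(n^2)$.

Put $\nu_i=\tilde R_i-R_i$. Given the sample and the fits, the $\nu_i$ are independent and centred, and their variances sum to $O_P(n)$. Let $\bar w_i$ be the mean of $w_i$ over the draw of $k_i$. For fixed $k$, conditional second moments give
\begin{equation}\label{eq_draws}
\sum_i(w_i-\bar w_i)R_i=o_P(n),\qquad \sum_i(\bar w_i-b_k(z_i))\nu_i=O_P(\sqrt n).
\end{equation}
Consider the potential $\lambda^{-1}\log\sum_{k\le K}\exp(\lambda\sum_{j\le i}b_k(z_j)\tilde R_j)$. Its increment at step $i$ is at most $\bar w_i\tilde R_i+\lambda\tilde R_i^2/2$ by Hoeffding's lemma, and it is also at most $|\tilde R_i|$. With $\phi(x)=\min(\lambda x^2/2,2|x|)$, summation gives, for $k\le K$,
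\begin{equation}\label{eq_regret}
\sum_i\bar w_i\tilde R_i\ge\sum_ib_k(z_i)\tilde R_i-\sqrt{n\log K}-\sum_i\phi(\tilde R_i).
\end{equation}
The function $\phi$ increases in $|x|$ and satisfies $\phi(3x)\le9\phi(x)$. Thus
\[
\phi(\tilde R_i)\le9\phi(\zeta_i)+18|R_i-\zeta_i|+5\lambda\nu_i^2 .
\]
As $\lambda\to0$, dominated convergence gives $\Ex\phi(\zeta)\to0$. The last sum in \eqref{eq_regret} is therefore $o_P(n)$. Combining \eqref{eq_draws} and \eqref{eq_regret}, we get for every fixed $k$
\[
\frac1n\sum_iw_iR_i\ge\Ex[b_k(Z)h(Z)]-o_P(1).
\]
Finite unions of rational rectangles approximate $\{h>0\}$ in the finite measure $|h|\,dP_Z$. So $\sup_k\Ex[b_k(Z)h(Z)]=\Ex|h(Z)|$, which proves the first claim. The second follows because $T^{(n)}\ge\sum_iw_iR_i/(\sum_iR_i^2)^{1/2}$ whenever the numerator is positive. \qed

\subsection{Proof of Theorem \ref{thm_local}}
We use a discrete form of the pathwise It\^o formula of \citet{Follmer}. Mollify the indicator of a small neighbourhood of $\mathcal C$ and add a positive constant $\beta$. This gives a function $\psi$ with bounded derivatives of all orders such that
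\[
\psi\ge\beta,\qquad \psi=1+\beta\text{ on }\mathcal C,\qquad \Ex\psi(N)=\alpha .
\]
Let $\psi_t(x)=\Ex\psi(x+\sqrt{1-t}\,N)$, so that $\partial_t\psi_t=-\frac12\langle\nabla^2\psi_t,\Sigma\rangle$. Define
\[
\tilde W_k=\frac1{\sqrt n}\sum_{i\le k}\mathbf b(z_i)\tilde R_i,\qquad
w_i=\mathbf b(z_i)^T\nabla\psi_{(i-1)/n}(\tilde W_{i-1}).
\]
These weights are bounded and of type (b).

The proof of \eqref{eq_noise} also applies with $\tau=s$. Since $s\to0$, replacing $R_i$ by $\tilde R_i$ changes $S_k$ by $o_P(1)$ uniformly in $k$, and $\tilde W_n=W_n+o_P(1)$. Together with case (a) of Proposition \ref{prop_mart}, it also gives
\[
\max_k\Big|\tilde W_k-\frac1{\sqrt n}\sum_{i\le k}\mathbf b(z_i)\zeta_i\Big|=o_P(1),\qquad
\frac1n\sum_i(\tilde R_i-\zeta_i)^2=o_P(1).
\]
By Donsker's theorem, $t\mapsto\tilde W_{\lfloor nt\rfloor}$ is asymptotically equicontinuous. By the law of large numbers, the matrices $\Gamma_i=n^{-1}(\tilde R_i^2\mathbf b(z_i)\mathbf b(z_i)^T-\Sigma)$ satisfy $\max_k\|\sum_{i\le k}\Gamma_i\|=o_P(1)$ and $\sum_i\|\Gamma_i\|=O_P(1)$.

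The largest increment of $\tilde W$ is $o_P(1)$, and its squared increments sum to $O_P(1)$. Taylor's formula therefore gives, uniformly in $k$,
\[
\psi_{k/n}(\tilde W_k)=\alpha+S_k+\frac12\sum_{i\le k}\big\langle\nabla^2\psi_{(i-1)/n}(\tilde W_{i-1}),\Gamma_i\big\rangle+o_P(1).
\]
Freeze the Hessian on each of $m$ equal blocks of indices. For fixed $m$, the frozen sum is $o_P(1)$ uniformly in $k$. The error from freezing is at most the largest oscillation of the Hessian within a block, times $\sum_i\|\Gamma_i\|$. It tends to zero in probability as $n\to\infty$ and then $m\to\infty$.

Thus $\alpha+S_k=\psi_{k/n}(\tilde W_k)+o_P(1)$ uniformly in $k$. Outside an event of vanishing probability, this sequence stays positive, and it ends above $1$ if $W_n\in\mathcal C$. Contiguity transfers the conclusion to the alternatives, with the law of $\mathbf A$ and of the noise held fixed. \qed

\section{Proofs of Section \ref{sec_all}}\label{app_all}

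\subsection{Proof of Theorem \ref{thm_all}}
We argue given $\cF_0$.

\emph{Step 1: entropy of the perturbed residuals.} Let $Q$ be the law of $(\tilde\epsilon_i)_i$, and let $Q^0$ be its law when $\hat f=f$. By data processing, $\KL(Q\|Q^0)$ is at most the expected relative entropy between the conditional laws given $(\epsilon_i)_i$. These conditional laws are products. Two signs with means $a$ and $b$ have relative entropy at most $(a-b)^2/(1-b^2)$. Hence
\begin{equation}\label{eq_kl}
\KL(Q\|Q^0)\le\frac{n\,\Ex_0A_f}{2s^2}\ \text{ in (S)},\qquad
\KL(Q\|Q^0)\le\frac{\rho\,n\,\Ex_0A_f}{1-\rho}\ \text{ in (B)}.
\end{equation}

\emph{Step 2: predictability of their signs.} Under $Q^0$, the signs are independent and fair given all absolute values. This follows from symmetry in (S) and from $\Ex_0\epsilon_i=0$ in (B). Let $m_i$ be the conditional mean of $\sign(\tilde\epsilon_i)$ under $Q$, given $|\tilde\epsilon_1|,\ldots,|\tilde\epsilon_n|$ and the preceding signs. Apply the chain rule, first to the absolute values and then to the signs in order. With Pinsker's inequality this gives
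\[
\sum_i\Ex_0m_i^2\le2\KL(Q\|Q^0).
\]
In (S), we use $\Ex_0\tilde\epsilon_i^2\le3\bar u+2\Ex_0\Delta f_i^2$ and $|m_i|\le1$ to get
\[
(\Ex_0|\tilde\epsilon_im_i|)^2\le\Ex_0\tilde\epsilon_i^2\;\Ex_0m_i^2\le3\bar u\,\Ex_0m_i^2+2\Ex_0\Delta f_i^2 .
\]
In (B), we have $|\tilde\epsilon_i|=1$. In both cases \eqref{eq_kl} yields
\begin{equation}\label{eq_side}
\sum_i(\Ex_0|\tilde\epsilon_im_i|)^2\le\kappa_f\,n\,\Ex_0A_f ,
\end{equation}
with $\kappa_f=5\bar u/s^2$ in (S) and $\kappa_f=2\rho/(1-\rho)$ in (B). Define $m_i'$ and $\kappa_g$ from $(\tilde\xi_i)_i$ in the same way. Then $\kappa=\sqrt{\kappa_f\kappa_g}$.

\emph{Step 3: the coupling.} Let $\cG_0$ be generated by $\cF_0$ and all $|\tilde\epsilon_j|,|\tilde\xi_j|$. At time $i$, reveal the signs of $\tilde\epsilon_i$ and $\tilde\xi_i$ and a fresh uniform variable. The two perturbed vectors are independent, so $\sign(\tilde R_i)$ has conditional mean $\mu_i=m_im_i'$ given $\cG_{i-1}$.

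If $\mu_i\tilde R_i>0$, use the uniform variable to set $\gamma_i=-\sign(\tilde R_i)$ with probability $|\mu_i|/(1+|\mu_i|)$. In all other cases set $\gamma_i=\sign(\tilde R_i)$. Given $\cG_{i-1}$, the sign $\gamma_i$ is fair, and it differs from $\sign(\tilde R_i)$ with probability $|\mu_i|/2$. So the $\gamma_i$ are independent fair signs, jointly independent of $\cG_0$. As $|\tilde R_i|$ is $\cG_0$-measurable,
\[
\Ex_0\sum_i\Big|\tilde R_i-\gamma_i|\tilde R_i|\Big|=\sum_i\Ex_0|\tilde R_i\mu_i|
=\sum_i\Ex_0|\tilde\epsilon_im_i|\;\Ex_0|\tilde\xi_im_i'| .
\]
Cauchy--Schwarz and \eqref{eq_side} give \eqref{eq_couple}.

\emph{Step 4: the level.} The function $F$ and the quantile $\hat q$ are $\cG_0$-measurable. Hence $F^*=F((\gamma_i|\tilde R_i|)_i)$ satisfies
\[
\Prob(F^*>\hat q\,|\,\cG_0)\le\alpha\le\Prob(F^*\ge\hat q\,|\,\cG_0).
\]
Since all weights are bounded by $C$,
\[
|F(\tilde R)-F^*|\le\frac C{\sqrt n}\sum_i\Big|\tilde R_i-\gamma_i|\tilde R_i|\Big| .
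\]
Markov's inequality now gives \eqref{eq_level}. For assertion 2, apply Lemma \ref{lem_reduce} with $\Lambda=n\kappa^2$ and modify the fits. Then $\Ex|F(\tilde R)-F^*|\le C\sqrt{r_n}\to0$, and both inequalities follow. \qed

\subsection{Proof of Theorem \ref{thm_tv}}
Put $\theta=\rho^{-2/3}-1>0$. Apply Lemma \ref{lem_reduce} to $D_f^2,D_g^2$ with $\Lambda=n$, cap the resulting bounds at $\theta^2$, and modify the fits. This changes the law of $(\mathbf Z,\mathbf A,\tilde R)$ by $o(1)$ in total variation. We may therefore assume
\[
D_f^2\le a\le\theta^2,\qquad D_g^2\le a'\le\theta^2,\qquad naa'\le r_n\to0,
\]
with $\cF_0$-measurable $a,a'$. We argue given $\cF_0$.

For a vector $x$ and $L\subset\{1,\ldots,n\}$, write $x_L=\prod_{i\in L}x_i$. We have $\Ex_0\tilde R_L=\rho^{|L|}\,\Ex_0\hat\epsilon_L\,\Ex_0\hat\xi_L$. By Parseval's identity on $\{-1,1\}^n$, the $\chi^2$-divergence of the law of $\tilde R$ from the uniform law is
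\[
\chi^2=\sum_{L\ne\emptyset}\rho^{2|L|}(\Ex_0\hat\epsilon_L)^2(\Ex_0\hat\xi_L)^2 .
\]
For $I\subset L$, put $c(I,L)=\Ex_0[(\Delta f)_I\,\epsilon_{L\setminus I}]$, and define $c'(I,L)$ from $\Delta g$ and $\xi$. The products of the $\epsilon_i$ over distinct index sets are orthogonal and have norm at most one. Bessel's inequality gives
\begin{equation}\label{eq_bessel}
\sum_{L\supset I}c(I,L)^2\le a^{|I|},\qquad \sum_{L\supset I}c'(I,L)^2\le (a')^{|I|}.
\end{equation}
For $L\neq\emptyset$ we have $c(\emptyset,L)=0$, so $\Ex_0\hat\epsilon_L=\sum_{\emptyset\ne I\subset L}c(I,L)$. Since $\sum_{I\subset L}\theta^{|I|}=(1+\theta)^{|L|}$, Cauchy--Schwarz gives
\[
\chi^2\le\sum_{L}\rho^{2|L|}(1+\theta)^{2|L|}\sum_{\emptyset\neq I,I'\subset L}\theta^{-|I|-|I'|}\,c(I,L)^2\,c'(I',L)^2 .
\]
Consider the terms with $|I'|\ge|I|$. By \eqref{eq_bessel} and $a'\le\theta^2$,
\[
\sum_{I'\subset L,\ |I'|\ge|I|}\theta^{-|I'|}c'(I',L)^2
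\le\sum_{I'\subset L,\ |I'|\ge|I|}\theta^{|I'|}\Big(\frac{a'}{\theta^2}\Big)^{|I'|}
\le(1+\theta)^{|L|}\Big(\frac{a'}{\theta^2}\Big)^{|I|}.
\]
Our choice of $\theta$ gives $\rho^2(1+\theta)^3=1$, so all powers with exponent $|L|$ cancel. Summing over $L\supset I$ with \eqref{eq_bessel}, these terms contribute at most $\sum_{I\ne\emptyset}(aa'/\theta^3)^{|I|}$. The terms with $|I|\ge|I'|$ obey the same bound. Therefore
\[
\chi^2\le2\big\{(1+aa'/\theta^3)^n-1\big\}\le2\big\{\exp(r_n/\theta^3)-1\big\}\to0 .
\]
The conditional total variation distance is at most $\frac12\sqrt{\chi^2}$. Integrating over $(\mathbf Z,\mathbf A)$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem[Bahadur and Savage(1956)]{BS} R.~R. Bahadur and L.~J. Savage. The nonexistence of certain statistical procedures in nonparametric problems. \emph{Annals of Mathematical Statistics}, 27, 1956.
\bibitem[Bergen et~al.(2026)]{BSD} L.~Bergen, D.~Sejdinovic and V.~Didelez. The generalised kernel covariance measure. arXiv:2604.03721, 2026.
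\bibitem[Cesa-Bianchi and Lugosi(2006)]{CBL} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem[Chatterjee and Ramdas(2025)]{CR} A.~Chatterjee and A.~Ramdas. A martingale kernel two-sample test. Preprint, 2025.
\bibitem[Chernozhukov et~al.(2022)]{CCKK22} V.~Chernozhukov, D.~Chetverikov, K.~Kato and Y.~Koike. Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Annals of Statistics}, 50, 2022.
\bibitem[Chernozhukov et~al.(2026)]{CCKK26} V.~Chernozhukov, D.~Chetverikov, K.~Kato and Y.~Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474, 2026.
\bibitem[Dwork et~al.(2015)]{Dwork} C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold and A.~Roth. The reusable holdout: preserving validity in adaptive data analysis. \emph{Science}, 349, 2015.
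\bibitem[Fern\'andez and Rivera(2022)]{FR} T.~Fern\'andez and N.~Rivera. A general framework for the analysis of kernel-based tests. arXiv:2209.00124, 2022.
\bibitem[F\"ollmer(1981)]{Follmer} H.~F\"ollmer. Calcul d'It\^o sans probabilit\'es. \emph{S\'eminaire de Probabilit\'es XV}, 1981.
\bibitem[Hemerik et~al.(2020)]{HGF} J.~Hemerik, J.~J. Goeman and L.~Finos. Robust testing in generalized linear models by sign flipping score contributions. \emph{Journal of the Royal Statistical Society B}, 82, 2020.
\bibitem[Luedtke and van~der Laan(2016)]{LvdL} A.~R. Luedtke and M.~J. van~der Laan. Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. \emph{Annals of Statistics}, 44, 2016.
\bibitem[Lundborg et~al.(2024)]{LKSS} A.~R. Lundborg, I.~Kim, R.~D. Shah and R.~J. Samworth. The projected covariance measure for assumption-lean variable significance testing. \emph{Annals of Statistics}, 52, 2024.
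\bibitem[Marton(1986)]{Marton} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Transactions on Information Theory}, 32, 1986.
\bibitem[McLeish(1974)]{McLeish} D.~L. McLeish. Dependent central limit theorems and invariance principles. \emph{Annals of Probability}, 2, 1974.
\bibitem[Russo and Zou(2016)]{RZ} D.~Russo and J.~Zou. Controlling bias in adaptive data analysis using information theory. \emph{Proceedings of AISTATS}, 2016.
\bibitem[Scheidegger et~al.(2022)]{SHB} C.~Scheidegger, J.~H\"orrmann and P.~B\"uhlmann. The weighted generalised covariance measure. \emph{Journal of Machine Learning Research}, 23, 2022. arXiv:2111.04361.
\bibitem[Shah and Peters(2020)]{SP} R.~D. Shah and J.~Peters. The hardness of conditional independence testing and the generalised covariance measure. \emph{Annals of Statistics}, 48, 2020.
\bibitem[Shi and Shah(2026)]{ShiShah} J.~Shi and R.~D. Shah. Conditional independence testing in time series. arXiv:2609.20772, 2026.
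\end{thebibliography}

\end{document}
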